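\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dbar}{\overline{d}}

\title{A short proof of the multicolor Tur\'an conjecture\\ for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_k(n,H)$ be the largest total number of edges in $k$ graphs on a common set of $n$ vertices from which one cannot assemble a copy of $H$ by taking at most one edge from each graph. Keevash, Saks, Sudakov, and Verstra\"ete conjectured that when $H$ is color-critical and $n$ is large, the maximum is attained only by $e(H)-1$ complete graphs or by $k$ identical Tur\'an graphs. Chakraborti, Kim, Lee, Liu, and Seo confirmed this for all $4$-color-critical graphs and, when $r\ge5$, for almost all $r$-color-critical graphs.

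We give a short proof of their theorems that works for every color-critical graph, and thus proves the whole conjecture. The proof does not use the regularity lemma.
\end{abstract}

\section{Introduction}

Many theorems in combinatorics have a `colorful' version, in which one is given several objects and must build a configuration using at most one element of each. B\'ar\'any's extension of Carath\'eodory's theorem~\cite{Bar} is a classical example. For collections of graphs, there are colorful versions of Mantel's theorem~\cite{ADGMS} and of Dirac's theorem~\cite{JK}, both of which make an assumption on every graph in the collection. We study the problem in which only the total number of edges is prescribed, using the terminology of Keevash, Saks, Sudakov, and Verstra\"ete~\cite{KSSV}.

A \emph{simply $k$-colored multigraph} is the sum of $k$ simple graphs, its \emph{colors}, on one vertex set. A copy of a graph $H$ in it is \emph{multicolored} if its edges can be taken from distinct colors. We write $\ex_k(n,H)$ for the largest number of edges in a multicolored-$H$-free simply $k$-colored multigraph on $n$ vertices, and call the multigraphs attaining it \emph{extremal}.

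A graph $H$ is \emph{$r$-color-critical} if $\chi(H)=r$ and $\chi(H-e)=r-1$ for some edge $e$, called a \emph{critical edge}. Simonovits~\cite{Sim} showed that for such $H$ and large $n$, the largest $H$-free graph on $n$ vertices is the balanced complete $(r-1)$-partite graph $T_{r-1}(n)$. We denote its number of edges by $t_{r-1}(n)$. If $H$ has $h\le k$ edges, there are two obvious ways to avoid a multicolored $H$. In $(h-1)K_n$, exactly $h-1$ colors are complete and the others are empty. In $kT_{r-1}(n)$, all $k$ colors are the same Tur\'an graph.

\begin{conjecture}[{\cite[Conjecture~1.3]{KSSV}}]\label{conj}
Let $r\ge3$, let $H$ be an $r$-color-critical graph with $h$ edges, and put $k^*=\frac{r-1}{r-2}(h-1)$. There is $n_0=n_0(H)$ such that for all $n\ge n_0$, the unique extremal multigraph is $(h-1)K_n$ if $h\le k<k^*$, and $kT_{r-1}(n)$ if $k\ge k^*$. In particular,
\[
\ex_k(n,H)=\begin{cases}(h-1)\binom n2&\text{if }h\le k<k^*,\\ k\,t_{r-1}(n)&\text{if }k\ge k^*.\end{cases}
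\]
\end{conjecture}

The conjecture was proved in~\cite{KSSV} for complete graphs and for $r=3$. The next advance is due to Chakraborti, Kim, Lee, Liu, and Seo.

\begin{theorem}[{\cite[Theorems~1.3 and~1.4]{CKLLS}}]\label{thm:old}
Conjecture~\ref{conj} holds for $r=4$. For each $r\ge5$, the proportion of $r$-color-critical graphs on $[s]$ for which it holds tends to $1$ as $s\to\infty$.
\end{theorem}

Their proof contracts the color classes of $H$ to obtain an $r$-vertex multigraph. It embeds this multigraph by a case analysis when $r=4$, and by an explicit ordering of the edges when $r\ge5$ and the multiplicities are nearly balanced. It then returns to $H$ through stability and the regularity lemma. Li, Ma, and Zheng~\cite{LMZ} added a graph packing argument to this scheme and proved the conjecture for $r\ge5$ in the range $k\ge 2\frac{r-1}{r}(h-1)$. To our knowledge, the general case has remained open.

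We give a much shorter proof of Theorem~\ref{thm:old}. It needs no restriction on $r$, on $k$, or on the distribution of the edges of $H$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true.
\end{theorem}

We deduce this from the following minimum degree statement, which also gives stability (see Section~\ref{sec:remarks}). Versions of it for certain $r$-vertex multigraphs in place of $H$ appear in~\cite{CKLLS,LMZ}.

\begin{theorem}\label{thm:degree}
Let $r\ge3$, let $H$ be an $r$-color-critical graph with $h$ edges, and let $k\ge h$. Put
\[
D=\max\Bigl\{h-1,\ \frac{r-2}{r-1}\,k\Bigr\}.
\]
There is $\gamma>0$ such that the following holds for all large $n$. If $G$ is a multicolored-$H$-free simply $k$-colored multigraph on $n$ vertices with $\delta(G)\ge(D-\gamma)n$, then either all multiplicities in $G$ are at most $h-1$, or $G$ is $(r-1)$-partite.
\end{theorem}

The main idea is to give a pair of multiplicity $w$ the \emph{cost} $(h-1)/w$ if $w<h$, and cost $0$ otherwise. By Hall's theorem, a copy of $H$ is multicolored if its edges, ignoring one critical edge, have average cost below $1$. This condition is linear, so a random assignment of the color classes of $H$ can replace the case analyses. We apply it to a cheapest configuration on $r-1$ vertices and show that this configuration has cost zero.

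Several ingredients come from earlier work. The reduction to large minimum degree, the greedy growth of a configuration from a pair of high multiplicity, and the use of Hall's theorem go back to~\cite{KSSV}. Embedding $H$ class by class is the idea behind the color-reduced multigraphs of~\cite{CKLLS}, and Section~\ref{sec:partite} adapts the argument of \cite[Lemma~3.8]{CKLLS}. Hall's theorem is combined with averaging over embeddings, for a different weight, in~\cite{CGZ}. We grow blow-ups in the manner of Erd\H{o}s and Stone~\cite{ES}. The only results that we use without proof are Hall's theorem and Theorem~\ref{thm:erdos} below.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:core} contains the central argument, and Section~\ref{sec:partite} completes the proof of Theorem~\ref{thm:degree}. We derive Theorem~\ref{thm:main} in Section~\ref{sec:main} and discuss stability in Section~\ref{sec:remarks}.

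\section{Preliminaries and necessary tools}\label{sec:prelim}

\subsection{Notation}

Fix $H$, $k$, and $D$ as in Theorem~\ref{thm:degree}, and put $q=r-1\ge2$ and $s=|V(H)|$. The multiplicity of a pair $e$ is denoted by $w(e)$, and degrees are counted with multiplicity. Two vertices are \emph{adjacent} if their pair has positive multiplicity. A pair $e$ is \emph{heavy} if $w(e)\ge h$.

Let $xx'$ be a critical edge of $H$ with $d_H(x)\le d_H(x')$. Since $d_H(x)+d_H(x')\le h+1$, we have
\begin{equation}\label{eq:degx}
d_H(x)\le\lceil h/2\rceil .
\end{equation}
A proper $q$-coloring of $H-xx'$ gives $x$ and $x'$ the same color. Moving $x$ to a new class, we partition $V(H)$ into independent sets $X_0=\{x\}$, $X_1\ni x'$, $X_2,\dots,X_q$, so that $xx'$ is the only edge between $X_0$ and $X_1$. As $\chi(H)=q+1$, there is an edge between any two of these classes.

We prove Theorem~\ref{thm:degree} by contradiction. So, until the end of Section~\ref{sec:partite}, we fix multicolored-$H$-free simply $k$-colored multigraphs $G_1,G_2,\dots$ whose orders tend to infinity, such that each $G=G_j$ has a heavy pair, is not $q$-partite, and satisfies
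\begin{equation}\label{eq:mindeg}
\delta(G)\ge Dn-o(n),\qquad\text{where } n=|V(G)|.
\end{equation}
Asymptotic notation refers to $j\to\infty$ and is uniform over the vertices of $G$.

\subsection{Persistent patterns}

\begin{definition}
A \emph{pattern} is a finite set $P$ with a multiplicity $w(ii')\in\{0,\dots,k\}$ for each pair of its elements. A \emph{$t$-blow-up} of $P$ in $G$ is a family of disjoint $t$-sets $V_i\subseteq V(G)$, $i\in P$, such that for $i\ne i'$ all pairs between $V_i$ and $V_{i'}$ have multiplicity $w(ii')$. We call $P$ \emph{persistent} if, for every $t$, infinitely many $G_j$ contain a $t$-blow-up of $P$.
\end{definition}

Nothing is required inside the sets $V_i$. Clearly, deleting a vertex from a persistent pattern leaves a persistent pattern. To find blow-ups, we use the following standard form of a theorem of Erd\H{o}s. (Sets of unequal sizes are handled by passing to random subsets of equal size.)

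\begin{theorem}[\cite{Erd}]\label{thm:erdos}
For all $p,t\ge1$ and $\varepsilon>0$ there is $N$ such that, if $|V_1|,\dots,|V_p|\ge N$, then every subset of $V_1\times\dots\times V_p$ of density at least $\varepsilon$ contains a product $V_1'\times\dots\times V_p'$ with $|V_i'|=t$ for all $i$.
\end{theorem}

\begin{lemma}\label{lem:start}
Some pattern consisting of one heavy pair is persistent.
\end{lemma}

\begin{proof}
Let $G=G_j$, and call a pair \emph{light} if its multiplicity is at most $h-2$. If a vertex $v$ lies in $a(v)$ heavy pairs and $b(v)$ light pairs, then $d(v)\le(h-1)n+ka(v)-b(v)$. Hence \eqref{eq:mindeg} gives
\begin{equation}\label{eq:light}
b(v)\le ka(v)+o(n).
\end{equation}

A set containing a heavy pair and no light pair has fewer than $s$ vertices. Otherwise we could place $H$ in it with an edge on the heavy pair, and choose distinct colors greedily, treating that edge last. Take a maximal set of this kind. Every vertex outside it forms a light pair with a vertex inside it, so some vertex $v$ has $b(v)\ge(n-s)/s$. By \eqref{eq:light}, the set $Y$ of vertices forming a heavy pair with $v$ has size $\Omega(n)$.

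Every $s$-subset of $Y$ contains a light pair, since otherwise adding $v$ to it would contradict the previous paragraph. By double counting, $G$ has at least $\binom{|Y|}2/\binom s2=\Omega(n^2)$ light pairs. Summing \eqref{eq:light} over all vertices shows that $G$ has $\Omega(n^2)$ heavy pairs. Thus, along a subsequence, one fixed multiplicity $\ell\ge h$ occurs on $\Omega(n^2)$ pairs, and Theorem~\ref{thm:erdos} with $p=2$ finishes the proof.
\end{proof}

The next lemma transfers the minimum degree condition to patterns.

\begin{lemma}\label{lem:extend}
Let $P$ be a persistent pattern. One can add a new vertex $z$ to $P$, with random multiplicities $w(zi)$, so that every outcome $P+z$ is persistent and $\EE\,w(zi)\ge D$ for all $i\in P$.
\end{lemma}

\begin{proof}
Let $P=[p]$. For each $N$, take $G=G_j$ with $j\ge N$ and $n\ge N^2$ that contains an $N$-blow-up $V_1,\dots,V_p$ of $P$. Let $V_0$ be the set of remaining vertices, and choose $a_i\in V_i$ uniformly and independently for $0\le i\le p$. Each coordinate of the random vector $(w(a_0a_1),\dots,w(a_0a_p))$ has mean at least $(\delta(G)-kpN)/n\ge D-o(1)$.

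Pass to a subsequence of values of $N$ along which the distributions of these vectors on $\{0,\dots,k\}^p$ converge, and give $(w(z1),\dots,w(zp))$ the limiting distribution. Then $\EE\,w(zi)\ge D$. An outcome of positive probability occurs on a subset of $V_0\times\dots\times V_p$ whose density is bounded away from zero. By Theorem~\ref{thm:erdos}, the corresponding pattern $P+z$ is persistent.
\end{proof}

\subsection{Costs and a condition for embedding}

Define the \emph{cost} of a pair $e$ by
\[
c(e)=\begin{cases}\infty&\text{if }w(e)=0,\\ (h-1)/w(e)&\text{if }1\le w(e)\le h-1,\\ 0&\text{if }w(e)\ge h.\end{cases}
\]
We write $c(S)$ for the total cost of the pairs inside a set $S$, and $c(v,S)=\sum_{i\in S}c(vi)$.

\begin{lemma}\label{lem:cheap}
Let $q\ge3$. No persistent pattern $P$ on $q+1$ vertices satisfies either of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} $c(P)<\binom{q+1}2$.
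\item\label{B} There are adjacent $u,v\in P$ such that $R=P\setminus\{u,v\}$ satisfies $c(R)<\binom{q-1}2$ and $c(u,R)+c(v,R)\le2(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose otherwise, and take an $s$-blow-up of $P$ in some $G_j$. A bijection from $\{X_0,\dots,X_q\}$ to $P$ gives a copy of $H$, by placing each class in the corresponding part.

Under \ref{A}, choose the bijection uniformly at random. Then every edge of $H$ has expected cost less than $1$. Under \ref{B}, choose it uniformly among those sending $\{X_0,X_1\}$ to $\{u,v\}$. Then an edge from $X_0\cup X_1$ to another class has expected cost at most $1$. An edge between two of $X_2,\dots,X_q$ has expected cost less than $1$, and there is such an edge since $q\ge3$. In both cases, we obtain a copy of $H$ in which all edges have positive multiplicity and
\[
\sum_{e\in E(H)\setminus\{xx'\}}c(e)<h-1.
\]

This copy is not multicolored. By Hall's theorem, some set $F\subseteq E(H)$ has only $\ell$ colors available in total, where $1\le\ell<|F|\le h$. Each edge of $F$ has multiplicity at most $\ell\le h-1$, and so has cost at least $(h-1)/\ell$. At least $\ell$ of these edges differ from $xx'$, which contradicts the displayed inequality.
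\end{proof}

To bound costs using Lemma~\ref{lem:extend}, we compare them with a linear function of the multiplicity. Put
\[
y(e)=q-\frac{q-1}{D}\,w(e)\qquad\text{and}\qquad y(v,S)=\sum_{i\in S}y(vi).
\]
Since $k\le qD/(q-1)$, we have $0\le y(e)\le q$, and $y(e)=q$ exactly when $w(e)=0$. The conclusion of Lemma~\ref{lem:extend} now reads $\EE\,y(zi)\le1$. Moreover,
\begin{align}
c(e)&=0&&\text{if }y(e)<1,\label{eq:c0}\\
c(e)&\le\frac{q-1}{q-y(e)}&&\text{if }y(e)<q,\label{eq:c1}\\
c(e)&\le y(e)&&\text{if }y(e)\le q-1.\label{eq:c2}
\end{align}
Indeed, $y(e)<1$ means $w(e)>D\ge h-1$, which gives \eqref{eq:c0}. The right-hand side of \eqref{eq:c1} equals $D/w(e)$. Finally, \eqref{eq:c2} follows from these two, as $y(q-y)-(q-1)=(y-1)(q-1-y)\ge0$ for $1\le y\le q-1$.

\section{A heavy clique is persistent}\label{sec:core}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:core}
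There is a persistent pattern on $q$ vertices in which every pair is heavy.
\end{proposition}

\begin{proof}
For $q=2$ this is Lemma~\ref{lem:start}, so let $q\ge3$. By Lemma~\ref{lem:extend} and \eqref{eq:c2}, a persistent pattern $S$ with $|S|\le q-1$ has a persistent extension $S+z$ with $c(z,S)\le y(z,S)\le|S|$. Starting from a heavy pair, we reach a persistent pattern on $q$ vertices of cost at most $2+\dots+(q-1)<\binom q2$.

Let $T$ be a persistent pattern on $q$ vertices of minimum cost, so that $c(T)<\binom q2$. Choose $u\in T$ maximizing $c(u,T-u)$, and put
\[
R=T-u,\qquad m=c(u,R).
\]
We must show that $m=0$. Suppose that $m>0$.

Let $T+z$ be the random extension from Lemma~\ref{lem:extend}. For every outcome and every $i\in T$, the pattern $T-i+z$ is persistent. The minimality of $T$ therefore gives
\begin{equation}\label{eq:swap}
c(z,T-i)\ge c(i,T-i).
\end{equation}
By \eqref{eq:c2} and \eqref{eq:swap}, an outcome with $y(z,R)\le q-1$ satisfies $y(z,R)\ge c(z,R)\ge m$. There is such an outcome, because $\EE\,y(z,R)\le q-1$. It follows that $m\le q-1$, and hence that $y(z,R)\ge m$ for all outcomes.

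Put $\lambda=1-\frac m{q-1}\in[0,1)$. The random variable $y(z,R)+\lambda y(zu)$ has mean at most $q-1+\lambda$. On the event $w(zu)=0$, it is at least $m+\lambda q=q-1+\lambda$. The complementary event has positive probability, as $\EE\,w(zu)\ge D$. So there is an outcome $T+v$ with
\begin{equation}\label{eq:v}
w(vu)\ge1\qquad\text{and}\qquad y(v,R)+\lambda y(vu)\le q-1+\lambda.
\end{equation}
We show that $T+v$ contradicts Lemma~\ref{lem:cheap}.

\medskip\noindent\textbf{Case 1:} $y(vi)\le q-1$ for all $i\in R$.
By \eqref{eq:c2}, \eqref{eq:v}, and $\lambda\le(q-1)\lambda=q-1-m$, we have
\[
c(u,R)+c(v,R)\le m+q-1+\lambda\le2(q-1).
\]
The choice of $u$ gives $m\ge2c(T)/q$, so $c(R)=c(T)-m\le\frac{q-2}q\,c(T)<\binom{q-1}2$. Thus \ref{B} holds.

\medskip\noindent\textbf{Case 2:} $y(vi)>q-1$ for some $i\in R$.
Now \eqref{eq:v} yields $y(v,R-i)+\lambda y(vu)<\lambda$. Hence $\lambda>0$, that is, $m<q-1$, and every pair from $v$ to $S=T-i$ has $y<1$. So $c(v,S)=0$ by \eqref{eq:c0}, and then $c(i,S)=0$ by \eqref{eq:swap}. Also, $y(vi)\le q-1+\lambda<q$, so $v$ and $i$ are adjacent. By the choice of $u$ and by \eqref{eq:c1},
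\[
c(S)\le\frac{(q-1)m}2\qquad\text{and}\qquad c(vi)\le\frac{q-1}{1-\lambda}=\frac{(q-1)^2}m.
\]
If $m<q-2$, then $c(S)<\binom{q-1}2$, and \ref{B} holds for the adjacent vertices $v$ and $i$. Otherwise $q-2\le m<q-1$, and
\[
c(T+v)=c(S)+c(vi)<\frac{(q-1)^2}2+\frac{(q-1)^2}{q-2}=\frac q2\cdot\frac{(q-1)^2}{q-2}\le\binom{q+1}2,
\]
where the last step uses $(q-1)^2\le(q+1)(q-2)$ for $q\ge3$. Thus \ref{A} holds.
\end{proof}

\section{From a heavy clique to a partition}\label{sec:partite}

We now use a blow-up of the heavy clique to partition $G=G_j$. For $v\in V(G)$ and $U\subseteq V(G)$, let $\dbar(v,U)=\sum_{u\in U\setminus\{v\}}(k-w(vu))$. Since $k-D\le k/q$, condition \eqref{eq:mindeg} gives
\begin{equation}\label{eq:missing}
\dbar(v,V(G))\le kn/q+o(n)\qquad\text{for every }v.
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $b\ge0$ and $t>s(b+1)$ be integers. Let $U_1,\dots,U_q\subseteq V(G)$ be disjoint sets, each of size at least $t$, with union $U$. Say that a vertex has \emph{type $i$} if, for each $i'\ne i$, it forms heavy pairs with all but at most $b$ vertices of $U_{i'}$. Suppose that, for each $i$, all vertices of $U_i$ have type $i$. Then the following hold.
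\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} No two vertices of the same type are adjacent.
\item\label{ii} If $v\notin U$ has a neighbor in every $U_i$, then $\dbar(v,U)\ge(k+1)\bigl(t-s(b+1)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is no copy of $H$ in $G$ in which $w(xx')\ge1$, the other edges at $x$ have multiplicity at least $h/2$, and all remaining edges are heavy. Indeed, by \eqref{eq:degx}, we could choose distinct colors for its edges greedily in this order.

Suppose that two vertices of the same type, say type $1$, are adjacent. Map $x$ and $x'$ to them. Embed the other vertices of $H$ one at a time, placing those of $X_i$ in $U_i$ and making all new edges heavy. Each vertex already embedded rules out at most $b+1$ candidates, so this succeeds and gives a copy as above. This proves \ref{i}.

For \ref{ii}, let $N_i=\{u\in U_i:w(vu)\ge h/2\}$. Suppose that $|N_i|\ge s(b+1)$ for all but at most one index, say for all $i\ge2$. Map $x$ to $v$ and $x'$ to a neighbor of $v$ in $U_1$. Embed the rest of $X_1$ in $U_1$, and $X_i$ in $N_i$ for $i\ge2$, making all edges of $H-x$ heavy as before. We again obtain a forbidden copy. Hence at least two of the sets $U_i\setminus N_i$ have more than $t-s(b+1)$ vertices. Each such vertex $u$ has $k-w(vu)\ge k-\frac{h-1}2\ge\frac{k+1}2$, and \ref{ii} follows.
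\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $t=(k+1)s+1$. By Proposition~\ref{prop:core}, after passing to a subsequence, $G$ contains disjoint $t$-sets $W_1,\dots,W_q$ such that all pairs between different sets are heavy. Let $W$ be their union. Let $U_i$ be the set of vertices outside $W$ that have multiplicity $0$ to every vertex of $W_i$ and multiplicity $k$ to every vertex of $W\setminus W_i$.

Apply Lemma~\ref{lem:greedy} to $W_1,\dots,W_q$ with $b=0$. By \ref{i}, each $U_i$ is independent. By \ref{ii}, a vertex $v\notin W$ with a neighbor in every $W_i$ has $\dbar(v,W)\ge(k+1)(t-s)=kt+1$. Consequently every $v\notin W$ has $\dbar(v,W)\ge kt$, with equality only if $v\in U_1\cup\dots\cup U_q$. On the other hand, summing \eqref{eq:missing} over the $qt$ vertices of $W$ gives
\[
\sum_{v\notin W}\dbar(v,W)\le ktn+o(n).
\]
So the sets $U_i$ cover all but $o(n)$ vertices. As they are independent, \eqref{eq:missing} gives $|U_i|\le n/q+o(n)$. Therefore $|U_i|=n/q+o(n)$ for all $i$.

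Let $Z_i\supseteq U_i$ be the set of all vertices with no neighbor in $U_i$. A vertex $v\in Z_i$ has $\dbar(v,U_i)\ge kn/q-o(n)$. By \eqref{eq:missing}, it has multiplicity $k$ to all but $o(n)$ vertices outside $U_i$. Thus Lemma~\ref{lem:greedy} applies to $U_1,\dots,U_q$, with $b=o(n)$ and with $n/q-o(n)$ in place of $t$, and every vertex of $Z_i$ has type $i$. By \ref{i}, each $Z_i$ is independent. By \ref{ii}, a vertex $v$ lying in no $Z_i$ would have $\dbar(v,V(G))\ge(k+1)n/q-o(n)$, contrary to \eqref{eq:missing}. Hence $G$ is covered by $q$ independent sets, contradicting the choice of the sequence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Both $(h-1)K_n$ and $kT_q(n)$ are multicolored-$H$-free, so it remains to prove the upper bound and uniqueness. Put $k_0=\lceil k^*\rceil\ge h$, and first suppose that $h\le k\le k_0$. Let $A(n)$ be the conjectured value of $\ex_k(n,H)$. Since $t_q(n)-t_q(n-1)=n-\lceil n/q\rceil\ge\frac{q-1}q(n-1)$, we have
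\begin{equation}\label{eq:increment}
A(n)-A(n-1)\ge D(n-1).
\end{equation}
Also, $\frac{q-1}q\binom n2<t_q(n)\le\frac{q-1}{2q}n^2$ for $n\ge2$. Hence, for large $n$, the conjectured construction has strictly more edges than the other one. By Theorem~\ref{thm:degree}, there is therefore $n_1$ with the following property. A multicolored-$H$-free multigraph on $n\ge n_1$ vertices with minimum degree at least $D(n-1)$ has at most $A(n)$ edges, and equality forces it to have the multiplicities of the conjectured construction.

Let $G$ be multicolored-$H$-free with $n>n_1+k\binom{n_1}2$ vertices and $e(G)\ge A(n)$. As long as the current multigraph $G'$ has $n'>n_1$ vertices and a vertex of degree less than $D(n'-1)$, delete such a vertex. By \eqref{eq:increment}, each deletion increases the integer $e(G')-A(n')$. We cannot reach $n'=n_1$, since then $e(G')\ge n-n_1>k\binom{n_1}2$. So the process stops with $\delta(G')\ge D(n'-1)$, and hence $e(G')-A(n')\le0$. It follows that no vertex was deleted, that $e(G)=A(n)$, and that $G$ has the conjectured multiplicities.

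If $k\ge k^*$, this already means that $G=kT_q(n)$. If $k<k^*$, every pair has exactly $h-1$ colors. Should these color sets not all agree, two pairs sharing a vertex would have different color sets, and we could choose a copy of $H$ containing both. Each edge of this copy has $h-1$ colors, and its edges together have at least $h$. By Hall's theorem it would be multicolored. Hence $G=(h-1)K_n$.

Only finitely many $k$ have been considered, so one threshold $n_0(H)$ works for all of them. Finally, let $k>k_0$ and $n\ge n_0(H)$, and let $G$ be multicolored-$H$-free. Any $k_0$ colors of $G$ have at most $k_0t_q(n)$ edges in total, so averaging gives $e(G)\le kt_q(n)$. If equality holds, then any $k_0$ colors are identical copies of $T_q(n)$. As $k_0\ge2$, we conclude that $G=kT_q(n)$.\qed

\section{Concluding remarks}\label{sec:remarks}

The stability result of \cite[Lemma~7.1]{CKLLS} also extends to all color-critical graphs. Fix $k\ge h$, let $\gamma$ be as in Theorem~\ref{thm:degree}, and let $\eta>0$ be sufficiently small. Suppose that $n$ is large and that $G$ is multicolored-$H$-free with $e(G)\ge(D/2-\eta)n^2$. Repeatedly delete a vertex of degree less than $(D-\gamma)n'$, where $n'$ is the current order. The number of edges remains at least
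\[
\frac D2(n')^2+\frac\gamma2\bigl(n^2-(n')^2\bigr)-\eta n^2-O(n),
\]
while Theorem~\ref{thm:main} bounds it by $\frac D2(n')^2+O(1)$. So only $O(\eta n/\gamma)$ vertices are deleted. By Theorem~\ref{thm:degree}, what remains has all multiplicities at most $h-1$ or is $q$-partite, and it still has $(D/2-O(\eta/\gamma))n^2$ edges. The first alternative forces $k\le k^*$. The second forces $k\ge k^*$ and nearly equal parts. Accordingly, the multiplicities of $G$ differ from those of $(h-1)K_n$ or of $kT_q(n)$ by at most $\varepsilon n^2$ in total, where $\varepsilon\to0$ as $\eta\to0$.

Our proof gives no explicit value for $n_0(H)$ or for $\gamma$. It would be interesting to determine the best $\gamma$ in Theorem~\ref{thm:degree}, in analogy with the theorem of Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}.

\end{document}
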